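\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakk}{\mathfrak k}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathscr D}

\title[Overgroups of distinguished unipotent elements]
{Overgroups of distinguished unipotent elements of arbitrary order in reductive groups}
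\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p\ge5$. We prove that a connected reductive subgroup of $G$ which contains a distinguished unipotent element of $G$ lies in no proper parabolic subgroup. This was known for regular elements (Testerman--Zalesski), for elements of order $p$ (Korhonen), and for $p$ larger than the rank (Bate--B\"ohm--Martin--R\"ohrle). The bound $p\ge5$ is best possible, but the conclusion still holds for smaller $p$ if $p$ is good for both groups. We also prove the analogue for Lie algebras in good characteristic, and a version for finite groups of Lie type.
\end{abstract}

\maketitle

\section{Introduction and main results}

In this paper $k$ is an algebraically closed field of characteristic $p>0$, and $G$ is a connected reductive algebraic group over $k$ with Lie algebra $\frakg$. Subgroups are closed.

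We use the terminology of Serre \cite{Serre}. A subgroup $H$ of $G$ is \emph{$G$-irreducible} ($G$-ir) if no proper parabolic subgroup of $G$ contains it. It is \emph{$G$-completely reducible} ($G$-cr) if each parabolic subgroup containing $H$ has a Levi subgroup containing $H$. A unipotent element of $G$, or a nilpotent element of $\frakg$, is \emph{distinguished} if no non-central torus of $G$ centralises it.

A $G$-cr subgroup which contains a distinguished unipotent element is $G$-ir \cite[Lem.~3.1]{BBMR}. Reductive subgroups need not be $G$-cr in positive characteristic, so one may ask whether a distinguished unipotent element forces a connected reductive overgroup to be $G$-ir. For regular unipotent elements Testerman and Zalesski showed that it does, for every $p$ \cite[Thm.~1.2]{TZ}; see \cite{MT} and \cite{BMRreg} for extensions. For elements of order $p$ the question was settled by Korhonen.

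\begin{thm}[{\cite[Thm.~1.3]{Kor}}]\label{thm:kor}
Let $G$ be simple, and let $H$ be a connected reductive subgroup of $G$ containing a distinguished unipotent element of $G$ of order $p$. Then $H$ is $G$-irreducible, unless $p=2$, $G$ has type $C_2$ and $H$ has type $A_1$.
\end{thm}

Bate, B\"ohm, Martin and R\"ohrle \cite[Thm.~1.2]{BBMR} found a uniform proof of this in good characteristic under an additional hypothesis $(\dagger)$, namely that a Springer map for $H$ takes the given element to a distinguished element of $\frakg$. They also allowed elements of any order when $p$ exceeds the rank of every simple component of $G$ \cite[Thm.~1.8]{BBMR}.

For a fixed $p$, these theorems on non-regular elements apply to only finitely many types of simple group. Our main result has no condition on the order of the element or on the rank of $G$, and does not assume $(\dagger)$.

\begin{thm}\label{thm:main}
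Let $H$ be a reductive subgroup of $G$ such that $H^\circ$ contains a distinguished unipotent element of $G$. Suppose that
\begin{itemize}
\item[(i)] $p\ge5$, or
\item[(ii)] $p$ is good for both $G$ and $H^\circ$.
\end{itemize}
Then $H$ is $G$-irreducible.
\end{thm}

\begin{rem}\label{rem:sharp}
The bound in (i) is sharp, and in (ii) it is not enough that $p$ be good for one of the two groups. For $p=2$ there are the exceptions in Theorem~\ref{thm:kor}, where $p$ is good for $H$. For $p=3$ there is Korhonen's example \cite[\S7]{Kor} of a group of type $F_4$ in $\SO_{27}$, acting on an indecomposable tilting module; there $p$ is good for $G$.
\end{rem}

For symplectic and orthogonal groups Theorem~\ref{thm:main} gives the following semisimplicity criterion. The case $H=\SL_2$ is in \cite{Kor}.

\begin{cor}\label{cor:module}
Let $H$ be a connected reductive group. Suppose that $p\ge5$, or that $p=3$ is good for $H$. Let $V$ be a self-dual $H$-module on which some unipotent element of $H$ has Jordan blocks of pairwise distinct sizes. Then $V$ is semisimple.
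\end{cor}

Our next result is the analogue for Lie algebras, which \cite[Thm.~1.8]{BBMR} gives when $p$ exceeds the ranks of the simple components of $G$.

\begin{thm}\label{thm:lie}
Suppose $p$ is good for $G$. Let $H$ be a reductive subgroup of $G$ such that $\Lie(H)$ contains a distinguished nilpotent element of $\frakg$. Then $H$ is $G$-irreducible.
\end{thm}

Since $(\dagger)$ supplies such an element, Theorem~\ref{thm:lie} contains \cite[Thm.~1.2]{BBMR}, and its proof is also uniform. It does not imply Theorem~\ref{thm:main}, because $(\dagger)$ can fail. This happens in the presence of Frobenius twists \cite[\S4.1]{BBMR}, and even for the regular class of the maximal subgroup $G_2$ of $F_4$ when $p=7$ \cite[Cor.~2]{Thomas}.

Finally we turn to finite groups of Lie type. A \emph{Steinberg endomorphism} of $H$ is a surjective endomorphism $\sigma$ whose group of fixed points $H_\sigma$ is finite.

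\begin{thm}\label{thm:finite}
Let $H$ be a connected reductive subgroup of $G$, and suppose $p$ is odd and good for both $G$ and $H$. Let $\sigma$ be a Steinberg endomorphism of $H$, and let $u\in H_\sigma$ be a distinguished unipotent element of $G$. If $G$ has a component of exceptional type, assume that $u$ has order $p$. Then $H_\sigma$ is $G$-irreducible.
\end{thm}

Compared with \cite[Thm.~1.6]{BBMR}, this dispenses with $(\dagger)$, with the bound $q>7$ on the field size, and with the extension of $\sigma$ to $G$. For classical $G$ it also dispenses with the condition on the order of $u$.

The main work is for $G=\Sp(V)$ or $\SO(V)$. An element $u$ of order greater than $p$ lies in no subgroup of type $A_1$, so the methods of \cite{Kor} and \cite{BBMR} are not available. We use instead a cocharacter $\lambda$ of $H$ under which the conjugates of $u$ commute with $u$. We show that $\lambda$ normalises the canonical parabolic subgroup of $u$ in $G$; a cocharacter of $H$ plays a similar role for regular elements in \cite{BMRreg}. Taking leading terms then gives commuting nilpotent operators on $V$, and these split $V$ into ``rectangles'' of the kind familiar from the theory of nilpotent pairs \cite{Ginzburg}, \cite{EP}. For exceptional $G$ we argue by induction, using Theorem~\ref{thm:kor} and results of Liebeck--Seitz and Stewart. Thus Theorem~\ref{thm:kor} is an ingredient of our proof, and we do not reprove it.

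Section~\ref{sec:prelim} collects what we need from the literature. Theorem~\ref{thm:lie} is proved in Section~\ref{sec:lie}. Section~\ref{sec:classical} treats symplectic and orthogonal groups, and the remaining results are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Simple and semisimple groups are connected, and modules for algebraic groups are rational and finite-dimensional. We write $\DD G$ for the derived subgroup and $Y(G)$ for the set of cocharacters of $G$. For $\lambda\in Y(G)$, let $\frakg(j,\lambda)$ be the $j$-weight space of $\lambda$ on $\frakg$, let $\frakg(\ge j,\lambda)=\bigoplus_{i\ge j}\frakg(i,\lambda)$, and let $P_\lambda$ be the parabolic subgroup with Lie algebra $\frakg(\ge0,\lambda)$.

If $\lambda$ acts on a vector space $W$, then $\deg_\lambda W$ is the sum of its weights, counted with multiplicity. A semisimple group $H$ has no non-trivial characters, so
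\begin{equation}\label{eq:deg}
\deg_\lambda W=0\quad\text{for every $H$-module $W$ and every }\lambda\in Y(H).
\end{equation}

The \emph{bad} primes for a simple group are $2$ outside type $A$, $3$ in the exceptional types, and $5$ in type $E_8$. A prime is \emph{good} for $G$ if it is bad for no simple component of $G$.

\subsection{Reduction to simple groups}\label{sec:reduction}
Let $\pi_i\colon G\to G_i$ be the projections onto the simple factors of the adjoint group of $G$. A subgroup is $G$-ir if and only if each of its images is $G_i$-ir \cite[Lem.~2.12]{BMR}. A unipotent or nilpotent element is distinguished if and only if each of its images is \cite[\S4.3]{Jnil}. Both properties are also unaffected by central isogenies. Moreover, the unipotent elements of a connected reductive group $H$ lie in $\DD H$, and the nilpotent elements of $\Lie(H)$ lie in $\Lie(\DD H)$. So in Theorems~\ref{thm:main} and~\ref{thm:lie} we may assume that $G$ is simple and $H$ is semisimple. In Theorem~\ref{thm:main} we may further take a classical $G$ to be $\SL(V)$, $\Sp(V)$ or $\SO(V)$.

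Suppose $p$ is odd. A subgroup of one of these three groups is $G$-cr if and only if it acts semisimply on $V$ \cite[\S3.2.2]{Serre}. A unipotent element of $\SL(V)$ is distinguished if and only if it has a single Jordan block. A unipotent element of $\Sp(V)$, or of $\SO(V)$ with $\dim V\neq2$, is distinguished if and only if its Jordan blocks have pairwise distinct sizes \cite[Prop.~3.5]{LSbook}.

\subsection{Associated cocharacters}
For the definition of a cocharacter \emph{associated} to a nilpotent element see \cite[\S5.3]{Jnil}. If $G$ is simple with maximal torus $T$ and root system $\Phi$, we use the inner product
$(\tau,\tau')=\sum_{\alpha\in\Phi}\langle\tau,\alpha\rangle\langle\tau',\alpha\rangle$
on $Y(T)\otimes\QQ$. Its value on two cocharacters does not depend on the choice of $T$ containing their images.

\begin{prop}\label{prop:assoc}
Suppose $G$ is simple and $p$ is good for $G$. Let $0\ne X\in\frakg$ be nilpotent.
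\begin{itemize}
\item[(i)] Every maximal torus of the normaliser $N_G(kX)$ contains the image of a cocharacter associated to $X$.
\item[(ii)] If $\nu$ is associated to $X$, then $X\in\frakg(2,\nu)$ and $P_\nu\cdot X$ is dense in $\frakg(\ge2,\nu)$. If also $X$ is distinguished, then $C_G(X)^\circ\subseteq R_u(P_\nu)$.
\item[(iii)] If $\nu\in Y(T)$ is associated to $X$, and $\tau\in Y(T)\otimes\QQ$ satisfies $X\in\frakg(\ge0,\tau)$, then $(\nu,\tau)\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
Associated cocharacters exist \cite[Lem.~5.3]{Jnil}. They lie in $N_G(kX)$ and are permuted by this group, so (i) follows from the conjugacy of maximal tori. For (ii) see \cite[\S\S5.9--5.11]{Jnil}. By a theorem of Premet, $\nu$ is optimal for $X$ in the sense of Kempf and Rousseau (\cite[Thm.~2.3]{Premet}, see also \cite{McN}). This means that $\|\nu'\|\ge\|\nu\|$ whenever $X\in\frakg(\ge2,\nu')$. Taking $\nu'=\nu+s\tau$ for small rational $s>0$ gives (iii).
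\end{proof}

\subsection{Springer isomorphisms}
If $H$ is semisimple and simply connected and $p$ is good for $H$, then there is a \emph{Springer isomorphism}, that is, an $H$-equivariant isomorphism from the unipotent variety of $H$ to the nilpotent cone of $\Lie(H)$. It maps the unipotent radical of each Borel subgroup onto its Lie algebra. See \cite[\S4.1]{BBMR}.

\begin{lem}\label{lem:family}
Let $H$ be semisimple, let $p$ be good for $H$, and let $u\in H$ be unipotent. Then there is $\lambda\in Y(H)$ such that the elements $u_t=\lambda(t)u\lambda(t)^{-1}$ commute with $u$ and $\lim_{t\to0}u_t=1$.
\end{lem}

\begin{proof}
We may assume that $u\neq1$ and that $H$ is simply connected. Let $\phi$ be a Springer isomorphism and let $\lambda$ be associated to $X=\phi(u)$. Then $u_t=\phi^{-1}(t^2X)$, which tends to $1$. Since $u$ fixes $X$, it fixes $t^2X$, and so it commutes with $u_t$.
\end{proof}

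\subsection{Simple subgroups of exceptional groups}
The next result is Stewart's refinement \cite[Thm.~1]{Stewart} of \cite[Thm.~1]{LSmem}, specialised to $p\ge5$; see also \cite[Thm.~2.36]{LST}.

\begin{thm}\label{thm:stewart}
Let $G$ be simple of exceptional type and let $p\ge5$. If a simple subgroup $K$ of $G$ is not $G$-cr, then $K$ has type $A_1$, or $p=5$ and $K$ has type $B_2$, or $p=7$ and $K$ has type $G_2$.
\end{thm}

\section{Distinguished nilpotent elements}\label{sec:lie}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
By \S\ref{sec:reduction} we may assume that $G$ is simple and $H$ is semisimple. Let $X\in\Lie(H)$ be distinguished in $\frakg$.

We first find a cocharacter of $H$ which is associated to $X$ in $G$; compare \cite[Lem.~3.1]{FR}. In any characteristic, the non-zero multiples of $X$ are $H$-conjugate to $X$ \cite[Lem.~2.10]{Jnil}. So some one-dimensional torus $S$ of $H$ acts non-trivially on the line $kX$. As $C_G(X)$ contains no non-trivial torus, $S$ is a maximal torus of $N_G(kX)$. By Proposition~\ref{prop:assoc}(i), some $\nu\in Y(S)$ is associated to $X$.

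Suppose $H$ lies in a proper parabolic subgroup $P$. Write $P=P_\mu$ with $\mu\neq0$ commuting with $\nu$. Each $\frakg(\ge j,\mu)/\frakg(\ge j+1,\mu)$ is an $H$-module, so \eqref{eq:deg} gives
\[
(\mu,\nu)=\sum_j j\deg_\nu\frakg(j,\mu)=0.
\]
Write $X=X_0+X_+$ with $X_0\in\frakg(0,\mu)$ and $X_+\in\frakg(\ge1,\mu)$. If $X_0=0$, put $\nu_0=0$. Otherwise $\mu$ and $\nu$ normalise $kX_0$, and by Proposition~\ref{prop:assoc}(i) we can choose $\nu_0$ associated to $X_0$ and commuting with both. Choose a maximal torus $T$ with $\mu,\nu,\nu_0\in Y(T)$, and set $\delta=\nu-\nu_0$.

Then $\delta$ centralises $X_0$. If $X_0\neq 0$, Proposition~\ref{prop:assoc}(iii) applied to $X_0$ and $\pm\delta$ shows that $(\nu_0,\delta)=0$; this also holds if $X_0=0$. For large $m$ we have $X\in\frakg(\ge0,m\mu-\delta)$, so
\[
0\le(\nu,m\mu-\delta)=-(\nu,\delta)=-\|\delta\|^2 .
\]
Hence $\nu=\nu_0$, so $X_0\ne0$ and $\nu$ is associated to both $X$ and $X_0$. By Proposition~\ref{prop:assoc}(ii) these elements are conjugate. But $\mu$ centralises $X_0$, while $X$ is distinguished. This is a contradiction.
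\end{proof}

\section{Symplectic and orthogonal groups}\label{sec:classical}

In this section $p$ is odd, $V$ carries a non-degenerate alternating or symmetric bilinear form $\beta$, and $G$ is $\Sp(V)$ or $\SO(V)$ accordingly. Thus $\frakg$ consists of the skew-adjoint endomorphisms of $V$.

Given $\nu\in Y(G)$, we write $V_i$ for its $i$-weight space on $V$. The form pairs $V_i$ perfectly with $V_{-i}$, and $P_\nu$ is the stabiliser in $G$ of the filtration $V_{\ge i}=\bigoplus_{j\ge i}V_j$. Call $e\in\frakg(2,\nu)$ \emph{Lefschetz} if $e^i\colon V_{-i}\to V_i$ is bijective for all $i\ge0$. In that case $e$ has exactly $\dim V_i-\dim V_{i+2}$ Jordan blocks of size $i+1$, for each $i\geq 0$.

\subsection{Commuting conjugates}\label{sec:commuting}
Let $N\in\frakg$ be nilpotent with Jordan blocks of pairwise distinct sizes. Then the sizes all have the same parity, and $V$ is an orthogonal direct sum of Jordan blocks. These have bases $v,Nv,\dots,N^nv$ on which a cocharacter $\nu\in Y(G)$ acts with weights $-n,-n+2,\dots,n$; see \cite[\S\S1, 3]{Jnil}. In particular $N$ is Lefschetz for $\nu$.

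\begin{lem}\label{lem:normalise}
Let $N$ and $\nu$ be as above, and let $\lambda\in Y(G)$. If $N(t)=\lambda(t)N\lambda(t)^{-1}$ commutes with $N$ for all $t$, then $\lambda(\Gm)\subseteq P_\nu$.
\end{lem}

\begin{proof}
We first check that the centraliser of $N$ in $\frakg$ lies in $\frakg(\ge2,\nu)$. It is $\nu$-stable, so consider a non-zero $A\in\frakg(j,\nu)$ commuting with $N$. All weights on $V$ have the same parity, so $j$ is even. Suppose $A$ has a non-zero component from the block of size $n+1$ to the block of size $n'+1$. This component sends the generator of the first block to a non-zero vector of weight $j-n$ which is killed by $N^{n+1}$. Hence $j-n\ge-n'$ and $j+n\ge n'$, that is, $j\ge|n-n'|$. If $j=0$, then $A$ is a scalar on each block, because the sizes are distinct. The blocks are non-degenerate and $A$ is skew-adjoint, so $A=0$, a contradiction. Thus $j\ge2$.

It follows that $N(t)\in\frakg(\ge2,\nu)$ for all $t$. The weight $2$ component of $N(t)$ is Lefschetz for $t=1$, hence for all $t$ in a dense open subset of $\Gm$. Fix such a $t$. By \cite[Prop.~1.6.1]{Deligne}, $V$ has exactly one finite decreasing filtration $(F^i)$ such that $N(t)F^i\subseteq F^{i+2}$ for all $i$ and $N(t)^i$ induces an isomorphism $F^{-i}/F^{-i+1}\to F^i/F^{i+1}$ for all $i\geq 0$. Both $(V_{\ge i})$ and $(\lambda(t)V_{\ge i})$ have these properties, so $\lambda(t)\in P_\nu$. The lemma follows since $P_\nu$ is closed.
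\end{proof}

\subsection{Rectangles}
In this subsection we assume the following.

\begin{hyp}\label{hyp}
The cocharacters $\nu,\lambda\in Y(G)$ commute. For $1\le c\le m$, where $m\ge2$, we are given $Z_c\in\frakg(2,\nu)\cap\frakg(c,\lambda)$, possibly zero, and these elements commute pairwise. Their sum $e=Z_1+\dots+Z_m$ is Lefschetz and has Jordan blocks of pairwise distinct sizes.
\end{hyp}

Call a subspace of $V$ \emph{admissible} if it is stable under $\nu$, $\lambda$ and all the $Z_c$. A \emph{rectangle} is a non-degenerate admissible subspace with a basis
\[
v_{ij}=x^iy^jv\qquad(0\le i\le a,\ 0\le j\le b),
\]
where $x=Z_c$ and $y=Z_{c'}$ for some $c\ne c'$, such that $v_{ij}$ is a weight vector with
\begin{equation}\label{eq:weights}
\nu\text{-weight }\ (2i-a)+(2j-b)\qquad\text{and}\qquad
\lambda\text{-weight }\ \tfrac12\big((2i-a)c+(2j-b)c'\big).
\end{equation}

\begin{prop}\label{prop:rect}
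Under Hypothesis~\ref{hyp}, $V$ is an orthogonal direct sum of rectangles.
\end{prop}

\begin{proof}
If $R$ is a rectangle, then $R^\perp$ is admissible and inherits Hypothesis~\ref{hyp}. By induction it suffices to find one rectangle in $V\neq0$.

Let $d$ be the largest $\nu$-weight on $V$. As the block sizes of $e$ are distinct, $\dim V_i\le\dim V_{i+2}+1$ for $i\ge0$. Together with $\dim V_i=\dim V_{-i}$, this gives
\begin{equation}\label{eq:growth}
\dim V_{2r-d}\le\min(r,d-r)+1\qquad(0\le r\le d+1).
\end{equation}
So $V_{-d}$ is spanned by a single vector $v$, which is a weight vector for $\lambda$, and $\dim V_{2-d}\le2$. The vectors $Z_cv$ lie in distinct $\lambda$-weight spaces of $V_{2-d}$, so at most two are non-zero. Choose $x=Z_c$ and $y=Z_{c'}$ with $c\ne c'$ such that all the other $Z$'s kill $v$. By commutativity they kill $A=k[x,y]v$. Thus $A$ is admissible, and $e$ acts on it as $x+y$.

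The vectors $x^iy^{d-i}v$ lie in the line $V_d$ and in distinct $\lambda$-weight spaces. They are not all zero, as $e^dv\ne0$. So exactly one is non-zero, say $x^ay^bv$ with $a+b=d$. Put $v_{ij}=x^iy^jv$ for all $i,j\ge0$. Since $\beta(v_{ij},v_{i'j'})=\pm\beta(v,v_{i+i',j+j'})$, we obtain
\[
\beta(v_{ij},v_{i'j'})\ne0\iff(i+i',j+j')=(a,b).
\]
Hence the $v_{ij}$ with $i\le a$ and $j\le b$ form a basis of a non-degenerate subspace $R$, and every other $v_{ij}$ is orthogonal to $A$. The $\lambda$-weights of $v$ and $v_{ab}$ add up to zero, because $\beta(v,v_{ab})\ne0$. This gives \eqref{eq:weights}.

It remains to show that $R=A$. By symmetry in $x$ and $y$, it is enough to prove that $z=y^{b+1}v$ is zero. Suppose not. As $z$ is orthogonal to $A$, we have $z\notin R$. Let $n=b-a+2$, so that $z\in V_n$, and apply \eqref{eq:growth} with $r=b+1$.

If $a\le b+1$, then $\dim V_n\le a$. But $V_n$ contains $z$ and the $a$ basis vectors $v_{i,b+1-i}$ of $R$ with $1\le i\le a$. This is impossible.

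If $a\ge b+2$, then $n\le0$ and $\dim V_n\le b+2$. Now $V_n$ contains $z$ and the $b+1$ basis vectors $v_{i,b+1-i}$ of $R$ with $1\le i\le b+1$. So these vectors span $V_n$, and $V_n\subseteq A$. Therefore
\[
\beta(e^{|n|}z,V_n)=\beta(z,e^{|n|}V_n)\subseteq\beta(z,A)=0.
\]
Since $e^{|n|}z\in V_{-n}$, it follows that $e^{|n|}z=0$. This contradicts the Lefschetz property.
\end{proof}

\begin{cor}\label{cor:isotropic}
Assume Hypothesis~\ref{hyp}. A non-zero admissible subspace $W$ with $\deg_\lambda W=0$ is not totally isotropic.
\end{cor}

\begin{proof}
Consider first an admissible subspace $W'$ of a rectangle $R$. As $c\ne c'$, the pairs of weights in \eqref{eq:weights} are distinct. So $W'$ is spanned by the $v_{ij}$ with $(i,j)$ in some set $I$, and $I$ is closed under increasing $i$ or $j$ within $[0,a]\times[0,b]$. Summing over each row, we see that $\sum_I(2i-a)\ge0$, with equality only if $I$ is a union of full rows. Likewise $\sum_I(2j-b)\ge0$, with equality only if $I$ is a union of full columns. Since $c,c'>0$, we conclude that $\deg_\lambda W'\ge0$, with equality only if $W'=0$ or $W'=R$.

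Now write $V=R_1\perp\dots\perp R_l$ as in Proposition~\ref{prop:rect}. Let $W_s$ be the projection of $W\cap(R_1\oplus\dots\oplus R_s)$ to $R_s$. Each $W_s$ is admissible, and $W$ has the same weights as $\bigoplus_sW_s$ for both $\nu$ and $\lambda$. As $\deg_\lambda W=0$, each $W_s$ is $0$ or $R_s$. By \eqref{eq:weights}, the $\nu$-weights of $W$ are therefore symmetric about $0$.

Let $n\ge0$ be the largest of them, and take $0\ne w\in W\cap V_{-n}$. Then $e^{n+1}w=0$ and $e^nw\neq0$. As $e^{n+2}$ is injective on $V_{-n-2}$, we have $w\notin eV_{-n-2}$. The subspace $eV_{-n-2}$ has codimension at most $1$ in $V_{-n}$, so $V_{-n}=kw\oplus eV_{-n-2}$. The vector $e^nw$ is orthogonal to $eV_{-n-2}$ but not to $V_{-n}$. Hence $\beta(w,e^nw)\ne0$, and both $w$ and $e^nw$ lie in $W$.
\end{proof}

\subsection{Invariant isotropic subspaces}

\begin{thm}\label{thm:classical}
Let $H$ be a semisimple subgroup of $G$, with $p$ good for $H$. Suppose a unipotent element $u\in H$ has Jordan blocks of pairwise distinct sizes on $V$. Then $H$ stabilises no non-zero totally isotropic subspace of $V$. In particular, $H$ is $G$-irreducible.
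\end{thm}

\begin{proof}
Put $N=\frac12(u-u^{-1})$. This lies in $\frakg$. It has the same Jordan block sizes as $u$, since $N=(u-1)\cdot\frac12(1+u^{-1})$ and the second factor is invertible. Choose $\nu$ for $N$ as in \S\ref{sec:commuting}, and $\lambda\in Y(H)$ as in Lemma~\ref{lem:family}. The conjugates $N(t)=\frac12(u_t-u_t^{-1})$ commute with $N$, hence with one another, and they tend to $0$ as $t\to0$. Therefore
\[
N(t)=\sum_{c=1}^mt^cN_c
\]
for some $m\ge2$ and pairwise commuting elements $N_c\in\frakg(c,\lambda)$. By Lemma~\ref{lem:normalise}, $\lambda(\Gm)\subseteq P_\nu$.

Let $W$ be a totally isotropic $H$-stable subspace. Its stabiliser $Q$ in $G$ is parabolic. Choose a maximal torus $T$ of $P_\nu\cap Q$ containing $\lambda(\Gm)$. An intersection of two parabolic subgroups has maximal rank, so $T$ is a maximal torus of $P_\nu$, and we may replace $\nu$ by a $P_\nu$-conjugate lying in $Y(T)$. This changes neither the filtration $(V_{\ge i})$ nor the map induced by $N$ on the associated graded space. Thus $N\in\frakg(\ge2,\nu)$, and its weight $2$ component $e$ is Lefschetz with the same block sizes as $N$.

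Since $\lambda$ commutes with $\nu$, each $N_c$ lies in $\frakg(\ge2,\nu)$. Let $Z_c$ be its component of $\nu$-weight $2$. Then $e=\sum_cZ_c$, and $[Z_c,Z_{c'}]$ is the weight $4$ component of $[N_c,N_{c'}]=0$. So Hypothesis~\ref{hyp} holds.

The subspace $W$ is stable under $T$ and $N$, hence under all $T$-weight components of $N$. So it is admissible. By \eqref{eq:deg} we have $\deg_\lambda W=0$, and Corollary~\ref{cor:isotropic} gives $W=0$. The last assertion holds because every proper parabolic subgroup of $G$ stabilises a non-zero totally isotropic subspace.
\end{proof}

\begin{ex}
Let $H=\SL_2$ act on the tensor product $V$ of its natural module with the $r$th Frobenius twist of that module, where $r\geq 1$. Let $u$ be the standard upper unipotent element, and let $\lambda$ be the standard coroot. Then $u$ has blocks of sizes $3$ and $1$, and $N=x+y$, where $x$ and $y$ act on the two tensor factors. Here $V$ is a single rectangle with $a=b=1$, $c=2$ and $c'=2p^r$. The cocharacter $\lambda$ is not a multiple of $\nu$, and $(\dagger)$ fails.
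\end{ex}

\section{Proofs of Theorem \ref{thm:main}, Corollary \ref{cor:module} and Theorem \ref{thm:finite}}\label{sec:proofs}

\subsection{Connected overgroups}
Our induction rests on the following lemma, which uses a standard argument (cf.\ \cite[\S3]{BMR}).

\begin{lem}\label{lem:induct}
Let $G$ be simple, and let $H$ be a semisimple subgroup containing a distinguished unipotent element $u$ of $G$. Suppose a simple component $K\ne G$ of $H$ is $G$-cr, and put $M=KC_G(K)^\circ$. Then $M$ is a proper connected reductive subgroup containing $H$, and $u$ is distinguished in $M$. If $H$ is $M$-ir, then $H$ is $G$-ir.
\end{lem}

\begin{proof}
The group $C_G(K)^\circ$ is reductive by \cite[Prop.~3.12]{BMR}, so $M$ is reductive. It is proper because $K$ is normal in $M$. Clearly $H\subseteq M$, and $C_M(u)$ contains no non-trivial torus.

Suppose $H$ is $M$-ir and lies in a parabolic subgroup $P$ of $G$. As $K$ lies in a Levi subgroup of $P$, we have $P=P_\mu$ for some $\mu$ centralising $K$. Then $\mu\in Y(M)$, so $P\cap M$ is a parabolic subgroup of $M$ containing $H$. Hence $M\subseteq P_\mu$, and $\mu$ is central in $M$. So $\mu$ centralises $u$, whence $\mu=0$ and $P=G$.
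\end{proof}

When $p=5$, Theorem~\ref{thm:classical} does not cover subgroups with a component of type $E_8$. We treat these directly.

\begin{lem}\label{lem:e8}
Let $p=5$, and let $H\subseteq\GL(V)$ be semisimple with a simple component $K$ of type $E_8$. If a unipotent element $u\in H$ has Jordan blocks of pairwise distinct sizes, then $V$ is a semisimple $K$-module.
\end{lem}

\begin{proof}
Put $q=125$ and $\frakk=\Lie(K)$. Write $u=u_1u_2$ with $u_1\in K$ unipotent and $u_2$ centralising $K$. For a suitable choice of positive roots, $u_1-1$ strictly raises heights on $\frakk$. The heights lie between $-29$ and $29$, so $u_1^q=1$. Hence $D=(u-1)^q=u_2^q-1$ commutes with $K$.

For each $i$, the map $D^i$ embeds $\ker D^{i+1}/\ker D^i$ in $\ker D$. So every $K$-composition factor of $V$ occurs in one of the $K$-modules
\[
M_b=(\ker D\cap\im D^{b-1})/(\ker D\cap\im D^b)\qquad(b\ge1).
\]
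The dimension of $M_b$ is the number of Jordan blocks of $D$ of size $b$. A block of $u$ of size $n$ contributes $\max(0,q-|n-bq|)$ of these. As the sizes $n$ are distinct,
\[
\dim M_b\le\sum_{|i|<q}(q-|i|)=q^2=15625.
\]
By L\"ubeck's table for $E_8$ \cite{Luebeck} and Steinberg's tensor product theorem, the simple $K$-modules of dimension at most $15625$ are the trivial module, $L(\omega_8)$, $L(\omega_1)$, and their Frobenius twists. Here $L(\omega_8)$ and $L(\omega_1)$ are Weyl modules, of dimensions $248$ and $3875$ (Bourbaki labelling).

It remains to show that every extension $0\to L\to E\to L'\to0$ of two such modules splits. They are self-dual, so we may interchange $L$ and $L'$. If $\frakk$ kills both, then $\frakk=[\frakk,\frakk]$ kills $E$, so $E$ is a Frobenius twist and we may untwist it. We can therefore assume that both are trivial, or that $L$ is $L(\omega_1)$ or $L(\omega_8)$. In either case $L$ is a dual Weyl module. If $L'$ is a Weyl module, the extension splits by \cite[II.4.13]{Jrag}.

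Otherwise $L$ is non-trivial, $\frakk$ kills $L'$, and $E$ has a weight vector $v$ of weight $5\eta$ with $\eta\ne0$. Give the roots length $\sqrt2$. Then the weights of $L$ have length at most $2$, while $5\eta+\alpha$ has length at least $4\sqrt2$ if $\alpha$ is a root or zero. Since $\frakk v\subseteq L$, we get $\frakk v=0$. So the fixed space $E^{\frakk}$ is a non-zero $K$-submodule. It meets $L$ trivially, because $L$ is simple and $\frakk L\neq0$. Hence it is a complement to $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $\dim G$. By \S\ref{sec:reduction} we may assume that $G$ is simple and $H$ is semisimple. Let $u\in H$ be distinguished in $G$. If $G$ has type $A$, then $u$ is regular and \cite[Thm.~1.2]{TZ} applies. So assume $G$ is not of type $A$; then $p$ is odd. We may also assume that $H\neq G$.

Suppose $G$ is $\Sp(V)$ or $\SO(V)$. If $p$ is good for $H$, we are done by Theorem~\ref{thm:classical}. If not, then $p=5$ and $H$ has a component $K$ of type $E_8$. By Lemma~\ref{lem:e8} and \S\ref{sec:reduction}, $K$ is $G$-cr.

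Suppose $G$ is of exceptional type, so that $p\ge5$. If $u$ has order $p$, we are done by Theorem~\ref{thm:kor}. If not, some simple component $K$ of $H$ contains a unipotent element of order greater than $p$. No group listed in Theorem~\ref{thm:stewart} contains such an element, since its simply connected cover has a faithful module of dimension at most $p$. So again $K$ is $G$-cr.

In both remaining cases $p\ge5$, and Lemma~\ref{lem:induct} applies. By induction $H$ is $M$-ir for $M=KC_G(K)^\circ$, so $H$ is $G$-ir.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:module}]
Let $u$ be the given element. Duality preserves the Jordan type of $u$, and no two terms of a decomposition of $V$ into indecomposables have a block size in common. By the Krull--Schmidt theorem each term is self-dual, so we may assume that $V$ is indecomposable. An isomorphism $V\to V^*$ is the sum of a symmetric and an alternating $H$-homomorphism. As $\End_H(V)$ is local, one of these is an isomorphism. So $H$ maps into a group $G=\SO(V)$ or $\Sp(V)$, in which the image of $u$ is distinguished. By Theorem~\ref{thm:main} the image of $H$ is $G$-ir, hence $G$-cr, and so $V$ is semisimple.
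\end{proof}

\subsection{Finite overgroups}
For classical groups we remove twists by $\sigma$ one step at a time.

\begin{prop}\label{prop:finiteclassical}
Let $H$ be semisimple and simply connected, with $p$ odd and good for $H$. Let $\sigma$ be a Steinberg endomorphism of $H$ stabilising each simple factor, let $u\in H_\sigma$ be unipotent, and let $V$ be an $H$-module. Suppose that $u$ has a single Jordan block on $V$, or that $V$ is self-dual and the blocks of $u$ have pairwise distinct sizes. Then $V$ is a semisimple $H_\sigma$-module.
\end{prop}

\begin{proof}
Fix a $\sigma$-stable maximal torus in a $\sigma$-stable Borel subgroup. Let $h(V)$ be the largest value on a weight of $V$ of the sum of the positive coroots. We use induction on $h(V)$. As $p$ is good, $\sigma$ acts on the weights of each simple factor as a diagram automorphism times a positive power of $p$ \cite[\S11]{Steinberg}. So twisting a non-trivial simple module by $\sigma$ strictly increases $h$.

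By \cite[Thm.~1.2]{TZ} or Corollary~\ref{cor:module}, $V$ is a semisimple $H$-module. Its simple summands satisfy the same hypothesis, as in the proof of that corollary. So we may assume $V$ is simple. By \cite[Thms.~13.1, 13.3]{Steinberg}, we can write $V\cong\bigotimes_{i\ge0}L_i^{\sigma^i}$ with uniquely determined simple modules $L_i$ whose highest weights are restricted with respect to $\sigma$, and these modules remain simple for $H_\sigma$. If $L_i$ is trivial for all $i\ge1$, we are done.

Otherwise put $V'=\bigotimes_iL_i$. Then $h(V')<h(V)$, and $V'\cong V$ as $H_\sigma$-modules. If $V$ is self-dual, then so is each $L_i$ by uniqueness, and hence so is $V'$. The result follows by applying the inductive hypothesis to $V'$.
\end{proof}

For exceptional groups we use Seitz's good $A_1$ subgroups \cite{Seitz}. Write $x(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and let $F$ be the standard $p$-power Frobenius map of $\SL_2$. A non-trivial homomorphism $\psi\colon\SL_2\to G$ is \emph{good} if the weights of $\SL_2$ on $\frakg$ are at most $2p-2$. Part (i) of the next result is from \cite[Thm.~1, Cor.~1]{LSvar}. Part (ii) describes the logarithmic Springer maps of \cite[\S5.2]{BBMR}, which build on \cite{Seitz} and \cite{Sobaje}.

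\begin{thm}\label{thm:good}
Let $G$ be simple of exceptional type, with $p$ good for $G$.
\begin{itemize}
\item[(i)] If a non-trivial homomorphism $\rho\colon\SL_2\to G$ has $G$-cr image, then there are good homomorphisms $\psi_1,\dots,\psi_l$ with commuting images, and integers $r_i\ge0$, such that $\rho(g)=\prod_i\psi_i(F^{r_i}(g))$.
\item[(ii)] There is a Springer isomorphism $\phi$ for $G$ such that $\phi(\psi(x(t)))=t\,d\psi(E)$ for every good $\psi$, and such that the following holds. If $u$ is distinguished of order $p$ and $\nu$ is associated to $\phi(u)$, then $R_u(P_\nu)$ has nilpotency class less than $p$, and $\phi$ maps it isomorphically onto its Lie algebra with the Baker--Campbell--Hausdorff group law.
\end{itemize}
\end{thm}

\begin{prop}\label{prop:finiteexc}
Let $G$ be simple of exceptional type, with $p$ good for $G$. Let $\rho\colon\SL_2\to G$ be a homomorphism such that $u=\rho(x(1))$ is distinguished. Then $\rho(\SL_2(p))$ is $G$-irreducible.
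\end{prop}

\begin{proof}
By Theorem~\ref{thm:kor} the image of $\rho$ is $G$-ir. Take $\psi_i$, $\phi$ and $\nu$ as in Theorem~\ref{thm:good}. The homomorphism $\rho'(g)=\prod_i\psi_i(g)$ agrees with $\rho$ on $\SL_2(p)$. Each group $\psi_i(x(k))$ is connected and centralises $u$, so it lies in $R_u(P_\nu)$ by Proposition~\ref{prop:assoc}(ii). The elements $d\psi_i(E)$ commute, so Theorem~\ref{thm:good}(ii) gives
\[
\phi(\rho'(x(t)))=t\sum_id\psi_i(E)=t\phi(u).
\]

Let $P$ be a parabolic subgroup containing $\rho(\SL_2(p))$, and let $B$ be a Borel subgroup of $P$ containing $u$. Then $t\phi(u)\in\Lie(R_u(B))$, so $\rho'(x(t))\in B$ for all $t$. Since $x(k)$ and $\SL_2(p)$ generate $\SL_2$, we get $\rho'(\SL_2)\subseteq P$. This subgroup contains $u$, so $P=G$ by Theorem~\ref{thm:kor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The map $\sigma$ lifts to the simply connected cover of $\DD H$ \cite[9.16]{Steinberg}, and $u$ lifts to a unique unipotent element, which is $\sigma$-fixed. Suppose $\sigma$ permutes simple factors $K,\sigma(K),\dots,\sigma^{n-1}(K)$ of the cover in a cycle. Then the homomorphism $g\mapsto g\sigma(g)\cdots\sigma^{n-1}(g)$ maps $K_{\sigma^n}$ bijectively onto the $\sigma$-fixed points of their product. We thus obtain a simply connected group $\widetilde H$, a Steinberg endomorphism $\tau$ stabilising each of its simple factors, and a homomorphism $\iota\colon\widetilde H\to H$ with $\iota(\widetilde H_\tau)\subseteq H_\sigma$. Moreover $u=\iota(\tilde u)$ for some $\tilde u\in\widetilde H_\tau$ of the same order as $u$.

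By \S\ref{sec:reduction} it suffices to show that the image of $\widetilde H_\tau$ in each $G_i$ is $G_i$-ir. If $G_i$ is classical, lift $\pi_i\circ\iota$ to $\SL(V)$, $\Sp(V)$ or $\SO(V)$. By Proposition~\ref{prop:finiteclassical}, $\widetilde H_\tau$ acts semisimply on $V$. So its image is $G_i$-cr, and hence $G_i$-ir, as it contains a distinguished unipotent element.

If $G_i$ is exceptional, then $\tilde u$ has order $p$. Let $K$ be a simple factor of $\widetilde H$ in which the component $u_K$ of $\tilde u$ is non-trivial. By Testerman's theorem \cite[Thm.~0.2]{Testerman}, $u_K$ lies in a $\tau$-stable subgroup $A$ of $K$ of type $A_1$. By the Lang--Steinberg theorem there is a central isogeny $\rho_K\colon\SL_2\to A$ under which $\tau$ corresponds to a positive power $F^a$. After composing it with conjugation by an element of $\GL_2(p^a)$, we may assume that $\rho_K(x(1))=u_K$. The product $\rho$ of the maps $\rho_K$ sends $x(1)$ to $\tilde u$ and $\SL_2(p)$ into $\widetilde H_\tau$. Now apply Proposition~\ref{prop:finiteexc} to $\pi_i\circ\iota\circ\rho$.
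\end{proof}

\begin{rem}
(i). The proof of Theorem~\ref{thm:classical} uses that $p$ is good for $H$ only through Lemma~\ref{lem:family}. So the conclusion of that lemma must fail in the $F_4$ example of Remark~\ref{rem:sharp}.

(ii). We leave two problems open. The first is to list all exceptions to the conclusion of Theorem~\ref{thm:main} when $p\le3$. By that theorem, for $p=3$ they can occur only if $G$ or $H^\circ$ has a component of exceptional type. The second is to decide whether Theorem~\ref{thm:finite} holds for elements of order greater than $p$ in exceptional groups.
\end{rem}

\end{document}
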